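\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Having a Morse element is not a quasi-isometry invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two torsion-free $4$-generated groups with solvable word problem which are bi-Lipschitz equivalent, although the first has a Morse element and the second has none. Hence neither the existence of a Morse element nor the existence of an infinite stable subgroup is preserved by quasi-isometries. The second group is obtained by twisting the defining relations of the first by a bounded sequence in $\Z^2$, built from polynomials of Golay--Shapiro type. We also show that such a pair of groups cannot act properly and cocompactly on the same locally finite graph.
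\end{abstract}

\section{Introduction}

A quasi-geodesic is called \textit{Morse} if for all $\lambda,\mu$ there is an $M$ such that every $(\lambda,\mu)$-quasi-geodesic with endpoints on it lies in its $M$-neighbourhood. An element $g$ of a finitely generated group is a \textit{Morse element} if $n\mapsto g^n$ is a Morse quasi-geodesic in the Cayley graph \cite{DMS}. Elements of infinite order in hyperbolic groups and pseudo-Anosov mapping classes are Morse, and every acylindrically hyperbolic group has Morse elements \cite{Si}.

Quasi-isometries preserve Morse quasi-geodesics and the Morse boundary \cite{Co}. However, they need not take a cyclic subgroup close to a cyclic subgroup. This leads to the following question: \textit{must a group quasi-isometric to a group with a Morse element have a Morse element?} It is the counterpart for Morse elements of the question of Dahmani, Guirardel and Osin \cite{DGO} on the quasi-isometry invariance of acylindrical hyperbolicity.

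The answer is positive for the Morse local-to-global groups of Russell, Spriano and Tran. This class is closed under quasi-isometries, and in such a group a Morse ray gives rise to a Morse element (see \cite{RST}, \cite{CRSZ}). In the other direction, Fink \cite{Fi} found Morse geodesics in periodic groups constructed by Olshanskii, Osin and Sapir \cite{OOS}. Thus a Morse geodesic alone does not produce a Morse element. This does not decide the question, for which the same geodesic must be periodic with respect to a second group. We show that the answer is negative.

\medskip
The groups are defined by means of a sequence of congruences. Put
$$N_0=1,\qquad N_{k+1}=2^{k+2}(k+1)!\,N_k\quad(k\ge0).$$
Let $e_1,e_2$ be the standard basis of $\Z^2$. Define polynomials in $\xi$ with coefficients in $\Z^2$ by
\begin{equation}\label{PQ}
P_0=e_1,\quad Q_0=e_2,\quad P_{k+1}=P_k+\xi^{N_k}Q_k,\quad Q_{k+1}=P_k-\xi^{N_k}Q_k .
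\end{equation}
Put
$$U_k=(1+\xi+\dots+\xi^{N_{k+1}-1})P_{k+1}=\sum_{i=0}^{L_k-1}U_{k,i}\,\xi^i,$$
where $L_k=1+\deg U_k$, and consider the integral linear form
\begin{equation}\label{La}
\Lambda_k(v_1,\dots,v_{L_k})=\sum_{i=1}^{L_k}\det(U_{k,L_k-i},v_i),\qquad v_i\in\Z^2 .
\end{equation}

Fix a sequence $\eps=(\eps_0,\eps_1,\dots)$ of zeros and ones. A finite or infinite word in the alphabet $\Z^2$ is called \textit{$\eps$-admissible} if, for every $k$, each block $B$ of $L_k$ consecutive letters of this word satisfies
\begin{equation}\label{adm}
\Lambda_k(B)\equiv 2^k\eps_k\pmod{2^{k+1}} .
\end{equation}
Subwords of an $\eps$-admissible word are $\eps$-admissible.

Let $A$ be the free abelian group on $a_1,a_2$ and let $F=A*\langle t\rangle$. For $v=(m,n)$ we write $a^v=a_1^ma_2^n$. Every $g\in F$ has a unique normal form
\begin{equation}\label{nf}
g=a^{v_0}t^{\sigma_1}a^{v_1}\cdots t^{\sigma_r}a^{v_r},\qquad \sigma_i=\pm1,
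\end{equation}
in which $v_i\neq0$ whenever $0<i<r$ and $\sigma_i\ne\sigma_{i+1}$. Put $r(g)=r$. A \textit{run} of $g$ is a word $(v_i,\dots,v_j)$ with $0<i\le j<r$ and $\sigma_i=\dots=\sigma_{j+1}=1$. Let $\ell_\eps(g)$ be the greatest length of an $\eps$-admissible run of $g$ or of $g^{-1}$, and let it be $0$ if there is no such run. The set
\begin{equation}\label{S}
S_\eps=\{g\in F\mid g\ne1,\ \ell_\eps(g)^2\le r(g)\}
\end{equation}
is closed under inversion. We define
\begin{equation}\label{G}
G_\eps=\langle a_1,a_2,t,c\mid [a_1,a_2]=1,\ \ [c,gcg^{-1}]=1\ \ (g\in S_\eps)\rangle .
\end{equation}
The word metric $d$ and the word length $|\cdot|$ on $G_\eps$ always refer to these four generators. The group corresponding to the zero sequence is denoted by $G_0$.

\begin{theorem}\label{t1}
Let $\eps$ and $\eta$ be arbitrary sequences of zeros and ones.

1. The group $G_\eps$ is torsion-free. If $\eps$ is computable, then $G_\eps$ has solvable word problem.

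2. There is a bijection $G_\eps\to G_\eta$ which is $2$-Lipschitz together with its inverse.

3. If $\eps$ contains only finitely many ones, then $G_\eps$ has a Morse element. In $G_0$ the generator $t$ is such an element.

4. If $\eps$ contains infinitely many ones, then every element of $G_\eps$ lies in a subgroup isomorphic to $\Z^2$ or to $\Z\wr\Z$, and $G_\eps$ has no Morse element.
\end{theorem}

Taking the two constant sequences, we obtain the answer to the question above.

\begin{corollary}\label{c1}
The existence of a Morse element is not a quasi-isometry invariant, even among torsion-free groups with solvable word problem.
\end{corollary}

Stable subgroups, introduced by Durham and Taylor \cite{DT}, generalize the quasiconvex subgroups of hyperbolic groups.

\begin{corollary}\label{c2}
The existence of an infinite stable subgroup is not a quasi-isometry invariant.
\end{corollary}

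\begin{proof}
An infinite cyclic subgroup is stable exactly when its generator is Morse. An infinite stable subgroup is hyperbolic, so it has an undistorted infinite cyclic subgroup, and the latter is again stable (see \cite{DT}, \cite[Section 2]{RST}). So a group has an infinite stable subgroup if and only if it has a Morse element.
\end{proof}

\begin{corollary}\label{c3}
The bi-Lipschitz class of $G_0$ contains continuum many pairwise non-isomorphic torsion-free groups which have a bi-infinite Morse quasi-geodesic but no Morse element.
\end{corollary}

\begin{proof}
Suppose that $\eps_k\ne\eta_k$. By Lemma \ref{beta} below there is an $\eps$-admissible word $(v_1,\dots,v_n)$ of any length $n$. For $g=ta^{v_1}t\cdots a^{v_n}t$ we have $r(g)=n+1$, $\ell_\eps(g)=n$ and $\ell_\eta(g)<L_k$. For large $n$ we get $g\in S_\eta\setminus S_\eps$. By \eqref{semi} below, $[c,gcg^{-1}]$ is then trivial in $G_\eta$ but not in $G_\eps$. Since a countable group has only countably many generating $4$-tuples, each isomorphism class occurs for at most countably many $\eps$. It remains to apply Theorem \ref{t1}.
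\end{proof}

The next theorem shows that no example of this kind can come from isomorphic Cayley graphs.

\begin{theorem}\label{t2}
Suppose that groups $G$ and $H$ act properly and cocompactly on the same connected locally finite graph. If $G$ has a Morse element, then so does $H$.
\end{theorem}

\textbf{Remark 1.} The presentations \eqref{G} are infinite, and we make no claim about finitely presented groups. Nor do we assert that $G_0$ is acylindrically hyperbolic, so Theorem \ref{t1} is not an answer to the question of \cite{DGO}.

\textbf{Remark 2.} The groups $G_\eps$ are graph-wreath products in the sense of Kropholler and Martino \cite{KM}. The use of wreath products to disprove quasi-isometry invariance goes back to Dyubina (Erschler) \cite{Dy}. Lifting a bi-Lipschitz map from the base group to a product of this kind is also a known device; see \cite{GT} for the geometry of such products. The recursion \eqref{PQ} is that of Golay, Shapiro and Rudin (see \cite{Ru}), with rapidly growing exponents. Its role here is to supply one \textit{bounded} sequence which satisfies the congruences \eqref{adm} for all $k$, although no periodic sequence does so when $\eps$ has infinitely many ones.

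\medskip
Theorem \ref{t2} is independent of the construction and is proved in Section 2. In Section 3 we study admissible words and the sets $S_\eps$. In Section 4 we map $G_0$ to a tree and show that $t$ is Morse. The proof of Theorem \ref{t1} is completed in Section 5.

\section{The proof of Theorem \ref{t2}}

Throughout the paper we use two standard facts about a quasi-geodesic $(x_n)_{n\in\Z}$ in a graph. First, it suffices to test the Morse property on edge paths $\gamma$ satisfying
\begin{equation}\label{qg}
|s-s'|\le\lambda\, d(\gamma(s),\gamma(s'))+\mu\qquad\text{for all }s,s'.
\end{equation}
Second, if $(x_n)$ is Morse, then the Hausdorff distance between such a path from $x_i$ to $x_j$ and the set $\{x_i,\dots,x_j\}$ is bounded by a constant that does not depend on $i,j$ or on the path.

The argument of this section rests on the stabilization of a chain of finite orbits. This idea is familiar from Willis's theory of tidy subgroups \cite{Wi} and its graph-theoretic form due to M\"oller \cite{Mo}.

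Let $\Gamma$ be the graph, let $g\in G$ be a Morse element, and put $x_n=g^nx_0$ for some vertex $x_0$. Call a finite sequence of vertices \textit{standard} if it is the image of a block of consecutive terms of $(x_n)$ under an automorphism of $\Gamma$. Let $W_n$ be the pointwise stabilizer of $x_{-n},\dots,x_0$ in $\operatorname{Aut}\Gamma$. The orbits $W_nx_1$ are finite and decrease with $n$. Hence there is an $m$ such that $W_nx_1=W_mx_1$ for all $n\ge m$.

We claim that a finite sequence of at least $m+2$ vertices is standard if all its blocks of length $m+2$ are standard. Consider such a sequence $z_0,\dots,z_{n+1}$ with $n>m$. By induction on $n$, after applying an automorphism we may assume that $(z_0,\dots,z_n)=(x_{-n},\dots,x_0)$. Since $(x_{-m},\dots,x_0,z_{n+1})$ is standard, we have $z_{n+1}\in W_mx_1=W_nx_1$. This proves the claim.

The group $H$ has finitely many orbits on standard sequences of length $m+1$. So there are $i<j$ and $g'\in H$ with
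$$g'(x_i,\dots,x_{i+m})=(x_j,\dots,x_{j+m}).$$
Define $(y_n)_{n\in\Z}$ by $y_n=x_n$ for $i\le n<j$ and $y_{n+j-i}=g'y_n$ for all $n$. Induction on $n$ gives $y_n=x_n$ for $i\le n\le j+m$. Hence all blocks of $(y_n)$ of length $m+2$ are standard, and by the claim all its finite blocks are standard. Therefore $(y_n)$ is a Morse quasi-geodesic, and $g'$ is a Morse element of $H$. Theorem \ref{t2} is proved.

\section{Admissible words and the sets $S_\eps$}

We identify a sequence $u\colon\Z\to\Z^2$ with the formal series $\sum_nu(n)\xi^n$. Such series can be multiplied by polynomials. By \eqref{La}, the number $\Lambda_k(u(n+1),\dots,u(n+L_k))$ is the coefficient of $\xi^{n+L_k}$ in
\begin{equation}\label{ser}
\det(U_k,u)=(1+\xi+\dots+\xi^{N_{k+1}-1})\det(P_{k+1},u).
\end{equation}

\begin{lemma}\label{per}
Let $u$ have period $m$, where $m=N_k$ or $1\le m\le k+1$. Then $\Lambda_k\equiv0\pmod{2^{k+1}}$ on all blocks of $u$ of length $L_k$.
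\end{lemma}

\begin{proof}
The series $\det(P_{k+1},u)$ has integer coefficients and period $m$. Since $2^{k+1}m$ divides $N_{k+1}$, the sum of any $N_{k+1}$ consecutive coefficients is divisible by $2^{k+1}$. Now apply \eqref{ser}.
\end{proof}

\begin{lemma}\label{beta}
There are sequences $\beta_j\colon\Z\to\{0,\pm e_1,\pm e_2\}$, $j\ge0$, with pairwise disjoint supports, such that for every $\eps$ the sequence $\sum_j\eps_j\beta_j$ is $\eps$-admissible.
\end{lemma}

\begin{proof}
Put $s_j=N_0+\dots+N_{j-1}$, so that $s_j<N_j$. Induction on $j$ in \eqref{PQ} shows that the coefficients of $P_j$ and $Q_j$ lie in $\{0,\pm e_1,\pm e_2\}$, that the exponents occurring in them are sums of subsets of $\{N_0,\dots,N_{j-1}\}$, and that
\begin{equation}\label{det}
\det(P_j,Q_j)=(-2)^j\xi^{s_j}.
\end{equation}
Define
$$f_j=\sum_{i\in\Z}\xi^{2N_j+iN_{j+1}},\qquad \beta_j=f_jP_j .$$
The shifted copies of $P_j$ in $\beta_j$ do not overlap, so $\beta_j$ takes the required values.

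If $n$ lies in the support of $\beta_k$, then its residue modulo $N_{k+1}$ lies in $[2N_k,3N_k)$. If $n$ lies in the support of $\beta_j$ with $j>k$, this residue is the sum of a subset of $\{N_0,\dots,N_k\}$ and lies in $[0,2N_k)$. Thus the supports are disjoint.

We compute $\Lambda_k$ modulo $2^{k+1}$ on the blocks of $\beta_j$. For $j<k$ the sequence $\beta_j$ has period $N_k$, and we get $0$ by Lemma \ref{per}. For $j>k$ the polynomial $P_j$ is a $\Z[\xi]$-linear combination of $P_{k+1}$ and $Q_{k+1}$. By \eqref{det}, $\det(P_{k+1},P_j)$ is then divisible by $2^{k+1}$, and we again get $0$. Finally,
$$\det(P_{k+1},P_k)=-(-2)^k\xi^{s_{k+1}},\qquad (1+\dots+\xi^{N_{k+1}-1})f_k=\sum_{n\in\Z}\xi^n,$$
so for $j=k$ we get $2^k$ on every block. A finite interval meets the supports of only finitely many $\beta_j$. Summation over $j$ therefore gives \eqref{adm}.
\end{proof}

Let $h\colon F\to\Z$ be the exponent sum of $t$. Given $\eps$ and $\eta$, put $\beta=\sum_j(\eta_j-\eps_j)\beta_j$. This sequence takes values in $\{0,\pm e_1,\pm e_2\}$. Define a map $\varphi\colon F\to F$ by
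\begin{equation}\label{phi}
\varphi(1)=1,\qquad\varphi(pa^v)=\varphi(p)a^v,\qquad\varphi(pt)=\varphi(p)\,t\,a^{\beta(h(p)+1)}.
\end{equation}
The last rule is equivalent to $\varphi(pt^{-1})=\varphi(p)a^{-\beta(h(p))}t^{-1}$. The rules are consistent because the only defining relation of $F$ does not involve $t$. The map $\varphi$ preserves $h$, and the map defined in the same way by $-\beta$ is its inverse.

\begin{lemma}\label{twist}
For all $p,q\in F$ we have
$$p^{-1}q\in S_\eps\quad\Leftrightarrow\quad\varphi(p)^{-1}\varphi(q)\in S_\eta .$$
\end{lemma}

\begin{proof}
Let \eqref{nf} be the normal form of $g=p^{-1}q$, and put $h_i=h(p)+\sigma_1+\dots+\sigma_i$. By \eqref{phi}, the element $g'=\varphi(p)^{-1}\varphi(q)$ has an expression \eqref{nf} with the same signs, in which $v_i$ for $0<i<r$ is replaced by
$$v_i'=\begin{cases}
v_i+\beta(h_i)&\text{if }\sigma_i=\sigma_{i+1}=1,\\
v_i-\beta(h_i)&\text{if }\sigma_i=\sigma_{i+1}=-1,\\
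v_i&\text{if }\sigma_i\ne\sigma_{i+1}.
\end{cases}$$
This expression is again a normal form, so $r(g')=r(g)$.

Each run of $g'$ is the sum of the corresponding run of $g$ and a block of $\beta$. By Lemma \ref{beta} and the linearity of the forms $\Lambda_k$, the former is $\eta$-admissible if and only if the run of $g$ is $\eps$-admissible. Interchanging $p$ and $q$ gives the same statement for the inverse elements. Hence $\ell_\eta(g')=\ell_\eps(g)$. Finally, $g'=1$ if and only if $g=1$, since $\varphi$ is bijective.
\end{proof}

\begin{lemma}\label{bound}
For all $g,g'\in F$ we have $\ell_\eps(gg')\le\ell_\eps(g)+\ell_\eps(g')+1$. If $\eps$ contains infinitely many ones, then $\sup_{j\in\Z}\ell_\eps(w^j)<\infty$ for every $w\in F$.
\end{lemma}

\begin{proof}
The normal form of $gg'$ consists of an initial part of the normal form of $g$, one factor $a^v$, and a terminal part of the normal form of $g'$. So a run of $gg'$ consists of at most a run of $g$, the letter $v$, and a run of $g'$. The same applies to $(gg')^{-1}$, and the inequality follows.

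By this inequality, in the second assertion we may replace $w$ by a conjugate. If $w\in A$, there is nothing to prove. Otherwise we may assume that $w=t^{\sigma_1}a^{v_1}\cdots t^{\sigma_r}a^{v_r}$ and that the positive powers of this word are normal forms. If the signs $\sigma_i$ are not all equal, every run of a power of $w$ is shorter than $r$. If they are all equal, every such run is a block of a sequence of period $r$. Choose $k\ge r$ with $\eps_k=1$. By Lemma \ref{per}, a block of this kind of length at least $L_k$ is not $\eps$-admissible.
\end{proof}

Let $Y$ be the Bass--Serre tree of $F$, regarded as an HNN extension of $A$ with trivial associated subgroups. Its vertices are the cosets $pA$. Its edges are indexed by the elements $p\in F$, the edge $p$ joining $pA$ to $ptA$. Edge stabilizers are trivial, and
$$d_Y(pA,qA)=r(p^{-1}q).$$

\begin{lemma}\label{far}
Let $\eps$ contain infinitely many ones, let $w\in F$, and let $E\subset F$ be finite. Then there is an element $p\in F$ with the following properties:

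(a) $p^{-1}w^jq\in S_\eps$ for all $j\in\Z$ and $q\in E$;

(b) if $w\neq1$, then $p^{-1}w^jp\in S_\eps$ for all $j\ne0$.
\end{lemma}

\begin{proof}
If $w\ne1$, let $X\subset Y$ be the axis of $w$ or its unique fixed vertex. If $w=1$, let $X$ be any vertex. All vertices $w^jqA$, where $j\in\Z$ and $q\in E$, lie within some distance $C$ of $X$. If $w\ne1$ and $j\ne0$, then $w^j\ne1$, and $X$ is also the axis or the unique fixed vertex of $w^j$. Hence, in the situations of (a) and (b) respectively, every $p\in F$ satisfies
\begin{equation}\label{rr}
r(p^{-1}w^jq)\ge d_Y(pA,X)-C,\qquad r(p^{-1}w^jp)\ge2d_Y(pA,X).
\end{equation}

For $v\ne0$ consider $p_m=(ta^vt^{-1}a^v)^m$, $m\ge1$. The signs in this normal form alternate, so $\ell_\eps(p_m)=0$. The vertices $p_mA$ tend to an end of $Y$, and different vectors $v$ give different ends. As $X$ has at most two ends, we can fix $v$ so that $d_Y(p_mA,X)\to\infty$.

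By Lemma \ref{bound}, the values of $\ell_\eps$ on $p_m^{-1}w^jq$ and $p_m^{-1}w^jp_m$ are bounded independently of $m$, $j$ and $q\in E$. By \eqref{rr} and \eqref{S}, the element $p=p_m$ has both properties when $m$ is large.
\end{proof}

\section{An auxiliary tree for the group $G_0$}

For $p\in F$ put $c_p=pcp^{-1}$. Let $K_\eps$ be the right-angled Artin group with generators $c_p$, $p\in F$, and relations $[c_p,c_q]=1$ for $p^{-1}q\in S_\eps$. The presentation \eqref{G} shows that
\begin{equation}\label{semi}
G_\eps=K_\eps\rtimes F,
\end{equation}
where $F$ acts on the indices by left multiplication. We write elements of $G_\eps$ as $zp$, with $z\in K_\eps$ and $p\in F$. Right multiplication by $a_1$, $a_2$ or $t$ changes only $p$, while
\begin{equation}\label{mult}
(zp)\,c=(zc_p)\,p .
\end{equation}

For any set of generators $c_p$, sending the remaining generators to $1$ defines a retraction of $K_\eps$. It follows that this set generates the right-angled Artin group of the induced subgraph. It also follows that the intersection of two such subgroups is generated by their common generators.

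In the rest of this section $\eps=0$, and we write $K$ for the kernel in \eqref{semi} and $Z$ for $\langle t\rangle$. The axis of $t$ in $Y$ has vertices $t^nA$ and edges $t^n$, $n\in\Z$. For $p\in F$ let $t^{\pi(p)}A$ be the vertex of this axis nearest to $pA$, and let $\delta(p)$ be the distance from $pA$ to the axis. Put $\rho(s)=2+\lceil\sqrt s\,\rceil$ and
$$I_p=\{j\in\Z\mid |j-\pi(p)|\le\rho(\delta(p))\}.$$

\begin{lemma}\label{int}
If $p^{-1}q\in S_0$, then $I_p\cap I_q\neq\varnothing$.
\end{lemma}

\begin{proof}
We may assume that $D=\pi(q)-\pi(p)\ge3$. The geodesic from $pA$ to $qA$ follows the axis along $D$ edges. Therefore $r(p^{-1}q)=\delta(p)+\delta(q)+D$, and the normal form of $p^{-1}q$ contains $t^D$. This gives a run of $D-1$ zeros, which is $0$-admissible. By \eqref{S},
$$(D-3)^2\le(D-1)^2-D\le\delta(p)+\delta(q).$$
Hence $D\le\rho(\delta(p))+\rho(\delta(q))$.
\end{proof}

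Let $V_j=\{p\in F\mid j\in I_p\}$ and $H_j=\langle c_p\mid p\in V_j\rangle$. Each $p$ belongs to $V_j$ for a non-empty interval of indices $j$. By Lemma \ref{int}, each defining relation of $K$ is a defining relation of some $H_j$. Consequently $K$ is the fundamental group of the bi-infinite line of groups with vertex groups $H_j$ and edge groups $H_j\cap H_{j+1}$.

Let $\mathcal T$ be the Bass--Serre tree of this splitting. It contains a line with consecutive vertices $o_j$, where $o_j$ has stabilizer $H_j$, and the vertices $o_j$ lie in distinct $K$-orbits. Define
$$\tau\colon G_0\to\mathcal T,\qquad\tau(zp)=z\,o_{\pi(p)} .$$
Since $c_p\in H_{\pi(p)}$, right multiplication by $c$ does not change $\tau$. Right multiplication by any other generator changes $\pi$ by at most $1$. So $\tau$ is $1$-Lipschitz.

Let $o_{\theta(x)}$ be the vertex of the line nearest to $\tau(x)$. Then $\theta\colon G_0\to\Z$ is $1$-Lipschitz and $\theta(t^n)=n$. In particular, $n\mapsto t^n$ is a geodesic. Put
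$$\Sigma_j=\tau^{-1}(o_j)=\{zp\mid z\in H_j,\ \pi(p)=j\}.$$
Since $\mathcal T$ is a tree, if $\theta(y)\ne\theta(y')$, then every edge path from $y$ to $y'$ meets both $\Sigma_{\theta(y)}$ and $\Sigma_{\theta(y')}$.

\begin{lemma}\label{slab}
If $x\in\Sigma_i$, $x'\in\Sigma_j$ and $|i-j|>2\rho(d(x,Z))$, then $d(x,Z)\le2d(x,x')$.
\end{lemma}

\begin{proof}
Write $x=zp$, $x'=z'p'$ and $R=d(x,Z)$. Following a path of length $R$ from $Z$ to $x$, we see from \eqref{mult} that $z$ lies in the subgroup generated by the $c_q$ with $\delta(q)\le R$. It also lies in $H_i$. So $z$ is a word in the $c_q$ with $\delta(q)\le R$ and $i\in I_q$. For these $q$ the interval $I_q$ has diameter at most $2\rho(R)$, and hence $q\notin V_j$.

Let $\psi$ be the retraction of $K$ which kills the $c_q$ with $q\in V_j$ and fixes the other generators. Then $\psi(z)=z$ and $\psi(z')=1$. By \eqref{mult}, applying $\psi$ to the first coordinate is a $1$-Lipschitz map of $G_0$ to itself. It fixes $x$ and sends $x'$ to $p'$. Thus $d(x,p')\le d(x,x')$.

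A geodesic from $x$ to $x'$ projects to a path from $p$ to $p'$ in the Cayley graph of $F$, of no greater length. Since $\pi(p)\ne\pi(p')$, the image of this path in $Y$ traverses an edge of the axis. So the path contains a power of $t$, and $d(p',Z)\le d(x,x')$. Adding the two inequalities proves the lemma.
\end{proof}

\begin{lemma}\label{contr}
If $d(y,Z)=R\ge1$ and $d(y,y')\le R/4$, then $|\theta(y)-\theta(y')|\le2\rho(2R)$.
\end{lemma}

\begin{proof}
Suppose not. A geodesic from $y$ to $y'$ contains points $x\in\Sigma_{\theta(y)}$ and $x'\in\Sigma_{\theta(y')}$. We have $3R/4\le d(x,Z)\le2R$ and $d(x,x')\le R/4$. Lemma \ref{slab} gives $3R/4\le R/2$, a contradiction.
\end{proof}

The passage from sublinear contraction to the Morse property is well known for nearest-point projections \cite{ACGH}. We give the argument for $\theta$.

\begin{lemma}\label{morse}
The element $t$ is Morse in $G_0$.
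\end{lemma}

\begin{proof}
Let $\gamma$ be an edge path with endpoints in $Z$ which satisfies \eqref{qg}. Choose an integer $D\ge4$, depending only on $\lambda$, such that
$$2\rho(2R)\le\frac{\lfloor R/4\rfloor}{2\lambda}\qquad\text{for all }R\ge D.$$
A vertex of $\gamma$ at distance greater than $D$ from $Z$ lies on a subpath $\gamma[s,s']$ whose endpoints are at distance exactly $D$ from $Z$ and whose other vertices are at distance at least $D$. It is enough to bound $L=s'-s$ in terms of $\lambda$ and $\mu$.

Put $n_0=s$, $R_i=d(\gamma(n_i),Z)$ and $n_{i+1}=n_i+\lfloor R_i/4\rfloor$. Continue as long as these numbers do not exceed $s'$, and let $n_m$ be the last of them. Then $s'-n_m<R_m/4$ and $R_m\le D+s'-n_m$, so $s'-n_m<D$. We apply Lemma \ref{contr} to each pair $\gamma(n_i),\gamma(n_{i+1})$, and the Lipschitz property of $\theta$ to the remaining piece. This gives
$$|\theta(\gamma(s))-\theta(\gamma(s'))|\le\frac L{2\lambda}+D.$$

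If $d(x,t^n)=D$, then $|\theta(x)-n|\le D$, and so $d(x,t^{\theta(x)})\le2D$. Therefore
$$d(\gamma(s),\gamma(s'))\le \frac L{2\lambda}+5D.$$
Now \eqref{qg} yields $L\le10\lambda D+2\mu$.
\end{proof}

\section{The proof of Theorem \ref{t1}}

We need the known fact that a Morse element cannot have linear divergence (see \cite{DMS}, \cite{ACGH}). We include a short proof of the form used here.

\begin{lemma}\label{det2}
Let $g$ be an element of a finitely generated group and let $C\ge1$. Suppose that for all large $n$ the vertices $g^{-n}$ and $g^n$ are joined by an edge path of length at most $Cn$ which stays at distance at least $n/C$ from $1$. Then $g$ is not Morse.
\end{lemma}

\begin{proof}
Give weight $1$ to the edges of the given path and weight $\lambda=2C^2$ to all other edges of the Cayley graph. Let $\gamma_n$ be a path of least weight from $g^{-n}$ to $g^n$. The length of a subpath of $\gamma_n$ is at most its weight, which is at most $\lambda$ times the distance between its endpoints. So $\gamma_n$ satisfies \eqref{qg} with $\mu=0$.

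The weight of $\gamma_n$ is at most $Cn$, so at most $n/(2C)$ of its edges lie off the given path. Hence $\gamma_n$ stays at distance at least $n/(2C)$ from $1$. If $g$ were Morse, all the paths $\gamma_n$ would pass within a bounded distance of $1$.
\end{proof}

\textit{Item 1.} The groups $K_\eps$ and $F$ are torsion-free, and by \eqref{semi} so is $G_\eps$. If $\eps$ is computable, then membership in $S_\eps$ is decidable, because only finitely many of the congruences \eqref{adm} apply to a given finite word. Using \eqref{mult}, we can rewrite any word in the generators in the form $zp$. It remains to solve the word problem in $F$ and in the right-angled Artin group of a finite graph which we can compute. Both problems are solvable.

\medskip
\textit{Item 2.} Let $\varphi$ be the bijection \eqref{phi}. By Lemma \ref{twist}, the rule $c_p\mapsto c_{\varphi(p)}$ defines an isomorphism $\varphi_*\colon K_\eps\to K_\eta$. Define a bijection
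$$\Phi\colon G_\eps\to G_\eta,\qquad\Phi(zp)=\varphi_*(z)\varphi(p).$$
For $x=zp$, formulas \eqref{phi} and \eqref{mult} give
$$\Phi(xa_i)=\Phi(x)a_i,\qquad\Phi(xc)=\Phi(x)c,\qquad\Phi(xt)=\Phi(x)\,t\,a^{\beta(h(p)+1)}.$$
Since $|a^{\beta(n)}|\le1$ for all $n$, the map $\Phi$ is $2$-Lipschitz. Its inverse has the same form, with $-\beta$ in place of $\beta$.

\medskip
\textit{Item 3.} For $G_0$ this is Lemma \ref{morse}. If $\eps$ has finitely many ones, then $\sum_j\eps_j\beta_j$ has some period $N$. The map $\Phi\colon G_0\to G_\eps$ then sends $t^{jN}$ to $\varphi(t^N)^j$ for all $j\in\Z$. As $\Phi$ is a quasi-isometry, $\varphi(t^N)$ is a Morse element of $G_\eps$.

\medskip
\textit{Item 4.} Let $g=zw\ne1$, where $z\in K_\eps$ and $w\in F$. Choose a finite set $E\subset F$ such that $z$ is a word in the $c_q$, $q\in E$. Take $p$ from Lemma \ref{far}, and put $b=c_p$ and $b_j=c_{w^jp}$. By property (a), every $b_j$ commutes with $z$. So $gb_jg^{-1}=b_{j+1}$, and
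\begin{equation}\label{conj}
g^jbg^{-j}=b_j\qquad(j\in\Z).
\end{equation}
Since $1\notin S_\eps$, property (a) also shows that $w^jp\ne w^iq$ for all $i,j\in\Z$ and $q\in E$.

For $q\in F$ and $x\in G_\eps$, let $\chi_q(x)$ be the exponent sum of $c_q$ in the $K_\eps$-coordinate of $x$. By the last remark, $\chi_{w^jp}(g^i)=0$ for all $i,j$. By \eqref{mult}, the function $\chi_q$ changes only along $c$-edges whose endpoints have $F$-coordinate $q$, and there it changes by $1$. Therefore
\begin{equation}\label{chi}
|x|\ge|\chi_q(x)|,\qquad\text{and}\qquad|x|\ge|q|\ \text{ if }\chi_q(x)\ne0.
\end{equation}

Suppose first that $w\ne1$. The $b_j$ are distinct generators of $K_\eps$, and they commute by property (b). The image of $g$ in $F$ has infinite order, so \eqref{conj} shows that $\langle g,b\rangle\cong\Z\wr\Z$.

Fix shortest words for $g$ and $b$, and for $n\ge1$ consider the path which starts at $g^{-n}$ and reads
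$$b\,g^{2n}\,b\,g^{-2n}\,b^{-1}g^{2n}\,b^{-1}.$$
It ends at $g^n$, because $b_{-n}$ and $b_n$ commute. Its length is $6n|g|+4|b|$. Each of its vertices lies within $|g|+|b|$ of an element
$$b_{-n}g^j,\qquad b_{-n}b_ng^j\qquad\text{or}\qquad b_ng^j\qquad(|j|\le n).$$
By \eqref{chi}, these elements have length at least $\min(|w^{-n}p|,|w^np|)$. This minimum grows linearly in $n$, since $F$ is a retract of $G_\eps$ and non-trivial cyclic subgroups of $F=\Z^2*\Z$ are undistorted. By Lemma \ref{det2}, $g$ is not Morse.

Suppose now that $w=1$. Then $b$ commutes with $g$, and $\chi_p(g^jb^i)=i$. As $g$ has infinite order, $\langle g,b\rangle\cong\Z^2$. If $g$ were Morse, we would have $|g^{\pm n}|\ge\alpha n$ for some $\alpha>0$. The path from $g^{-n}$ to $g^n$ which reads $b^ng^{2n}b^{-n}$ has length $2n(|g|+|b|)$. Its vertices lie within $|g|+|b|$ of the elements $g^jb^n$, $|j|\le n$, and $g^{\pm n}b^i$, $0\le i\le n$. By \eqref{chi},
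$$|g^jb^n|\ge n,\qquad|g^{\pm n}b^i|\ge\max(i,\ \alpha n-i|b|)\ge\frac{\alpha n}{1+|b|}.$$
This contradicts Lemma \ref{det2}. Theorem \ref{t1} is proved.

\end{document}
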